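\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\begin{document}

\begin{center}
{\Large\bf Leptonic mixing sum rules to all orders in flavon cross couplings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cross couplings between two $A_4$ triplet flavons can generate the reactor angle and leptonic CP violation. The resulting sum rules have been known to first order in the vacuum shifts. We obtain them to all orders, at tree level and for hierarchical charged leptons. For real flavons, the vacuum of the general renormalisable potential that is even in each triplet obeys an algebraic identity containing none of the couplings. This identity makes the Dirac phase a parameter-free function of the three mixing angles. The relation $\delta\approx270^\circ-\sqrt2\,\theta_{13}$ is its leading term, and the full rule gives $\delta\approx255^\circ$--$261^\circ$ over the allowed range of $\theta_{23}$, up to the sign of $\sin\delta$. If the neutrino flavon stays aligned, we find the global minimum and two sum rules in closed form. They remove the first-order preference for the second octant. For complex flavons with an aligned neutrino sector, we derive an exact relation between $\delta$ and the mixing angles which holds for any charged lepton flavon vacuum. It differs from its first-order approximation by about $20^\circ$.
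\end{abstract}

\noindent PACS numbers: 14.60.Pq, 11.30.Hv, 12.60.Fr\\
Keywords: lepton mixing, sum rules, vacuum alignment, flavour symmetry

\section{Introduction}

Neutrino oscillation experiments now determine the solar and reactor angles at the level of a few per cent. A global analysis \cite{fit} including the latest JUNO data \cite{JUNO} gives, for normal ordering, the best-fit values
\begin{equation}
s_{12}^2=0.3047\,,\qquad s_{13}^2=0.02218\,,\qquad s_{23}^2=0.4908\,,
\label{eq:data}
\end{equation}
where $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. The $3\sigma$ ranges of $s_{12}^2$ and $s_{23}^2$ are $(0.2888,0.3217)$ and $(0.4439,0.5735)$. The Dirac phase lies in $(189^\circ,242^\circ)$ at $1\sigma$ and in $(166^\circ,296^\circ)$ at $2\sigma$.

These angles are not far from tri-bimaximal (TBM) mixing \cite{TBM}. That pattern follows from an $A_4$ flavour symmetry \cite{MR,AF} if a flavon $\varphi$ preserves a $Z_3$ subgroup in the charged lepton sector and a flavon $\phi$ preserves a $Z_2$ subgroup in the neutrino sector. Cross couplings between $\varphi$ and $\phi$ disturb these vacuum expectation values (VEVs), and much model building aims to forbid them \cite{AF,HS}.

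Pascoli and Zhou \cite{PZ} showed that the cross couplings can instead be the source of $\theta_{13}$ and of CP violation. For real flavons (Model I) they obtained
\begin{equation}
\delta\approx270^\circ-\sqrt2\,\theta_{13}\,,\qquad 3s_{12}^2+4s_{23}^2\approx3\,.
\label{eq:old}
\end{equation}
The first relation has a CP-conjugate solution, and the second requires the shift of $\langle\phi\rangle$ to be negligible. For complex flavons (Model II) they found that $\delta$ can take any value. The mechanism has since been applied to charged lepton flavour violation \cite{PZ2}, collider constraints \cite{HSTZ} and gravitational waves \cite{GPVZ,BD}. To our knowledge, the mixing relations in this literature are all perturbative in the vacuum shifts. Arbitrary misalignments were studied numerically in Ref.~\cite{BR}. Exact sum rules are known when the charged lepton correction consists of one or two plane rotations \cite{Petcov}, but a shift of $\langle\varphi\rangle$ generates three rotations of similar size.

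First order is no longer sufficient. The neglected terms are of order $s_{13}^2$, which is four times the error on $s_{12}^2$. Moreover, $\delta$ is the phase of a first-order quantity, so its $\mathcal O(\theta_{13})$ term is sensitive to second-order effects.

In this paper we remove the expansion in the cross couplings. The main result is the vacuum identity in Eq.~\eqref{eq:C}, which leaves exactly one relation among $\theta_{12}$, $\theta_{13}$, $\theta_{23}$ and $\delta$ in Model I. We give this relation exactly in parametric form, and explicitly in Eq.~\eqref{eq:main} with a remainder of known order. For an aligned neutrino flavon, Eq.~\eqref{eq:closed} replaces both relations in Eq.~\eqref{eq:old} by closed expressions, and Eq.~\eqref{eq:II} is an exact sum rule for Model II.

Section~\ref{sec:2} treats the vacuum. Section~\ref{sec:3} derives the mixing in the two models, and section~\ref{sec:4} discusses the results and their limits. The explicit form of the general sum rule is derived in appendix~\ref{sec:A}.

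\section{Cross couplings and the exact vacuum alignment}\label{sec:2}

We use the real basis of $A_4$ \cite{MR}, in which one generator permutes the components of a triplet cyclically and the other is $S={\rm diag}(1,-1,-1)$. With $\omega=e^{2\pi i/3}$, the products that we need are
\begin{align}
(ab)_{\mathbf 1}&=a_1b_1+a_2b_2+a_3b_3\,,\nonumber\\
(ab)_{\mathbf 1'}&=a_1b_1+\omega^2a_2b_2+\omega a_3b_3\,,\nonumber\\
(ab)_{\mathbf 3_S}&=\tfrac{\sqrt3}{2}\,(a_2b_3+a_3b_2,\;a_3b_1+a_1b_3,\;a_1b_2+a_2b_1)\,,
\end{align}
and $(ab)_{\mathbf 1''}$ follows from $(ab)_{\mathbf 1'}$ by $\omega\leftrightarrow\omega^2$. The flavons of Model I are real in this basis. We write $x=\langle\varphi\rangle$ and $u=\langle\phi\rangle$, and define
\begin{equation}
\rho_x=(xx)_{\mathbf 1}\,,\quad \rho_u=(uu)_{\mathbf 1}\,,\quad X=(xx)_{\mathbf 1'}\,,\quad Y=(uu)_{\mathbf 1'}\,.
\end{equation}
The potential of Ref.~\cite{PZ} is the most general renormalisable one that is even in each triplet. In the notation of that paper it reads
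\begin{align}
V&=V_0+\frac{f_2-f_3}{4}|X|^2-\frac{g_3-g_2}{4}|Y|^2+\frac12{\rm Re}(\epsilon_2X^*Y)+\frac32\epsilon_3\sum_{i<j}x_ix_ju_iu_j\,,\label{eq:V}\\
V_0&=\frac{\mu_\varphi^2}{2}\rho_x+\frac{\mu_\phi^2}{2}\rho_u+\frac{f_1+f_3}{4}\rho_x^2+\frac{g_1+g_3}{4}\rho_u^2+\frac{\epsilon_1}{2}\rho_x\rho_u\,,\nonumber
\end{align}
where only $\epsilon_2$ is complex. For $f_2>f_3$, $g_3>g_2$ and $\epsilon_2=\epsilon_3=0$, the minimum is at $x\propto(1,1,1)$ and $u\propto(1,0,0)$, which gives TBM mixing.

The directions of $x$ and $u$ are described by four angles, and they depend on five real couplings. One might therefore expect any pair of directions to be possible. This is not so. Since $\sum_ix_i^2u_i^2=(\rho_x\rho_u+2\,{\rm Re}X^*Y)/3$, the last term of Eq.~\eqref{eq:V} equals
\begin{equation}
\frac34\epsilon_3\,(x\cdot u)^2-\frac14\epsilon_3\left(\rho_x\rho_u+2\,{\rm Re}X^*Y\right).
\end{equation}
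Apart from $(x\cdot u)^2$, the whole potential is thus invariant under the common rotation $(X,Y)\to e^{i\alpha}(X,Y)$ at fixed $\rho_x$ and $\rho_u$. This rotation acts nonlinearly on the fields and is not a symmetry of the kinetic terms. It nevertheless constrains the stationary points, as in Dashen's alignment argument \cite{Dashen}. Its generator is proportional to
\begin{equation}
\mathcal D=\sum_{\rm cyc}\left(\frac{x_2^2-x_3^2}{x_1}\frac{\partial}{\partial x_1}+\frac{u_2^2-u_3^2}{u_1}\frac{\partial}{\partial u_1}\right),
\end{equation}
where the sum runs over cyclic permutations of $(1,2,3)$. Indeed, $\mathcal Dx_1^2=2(x_2^2-x_3^2)$ and its partners give
\begin{equation}
\mathcal D\rho_x=\mathcal D\rho_u=0\,,\qquad \mathcal DX=2\sqrt3\,i\,X\,,\qquad \mathcal DY=2\sqrt3\,i\,Y\,.
\end{equation}
It follows that
\begin{equation}
\mathcal DV=\tfrac32\,\epsilon_3\,(x\cdot u)\,\mathcal D(x\cdot u)\,.
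\label{eq:DV}
\end{equation}

Consider a stationary point with $\epsilon_3(x\cdot u)\neq0$. We also require $x_1x_2x_3\neq0$, since otherwise a charged lepton is massless. No $u_i$ can then vanish, because at $u_i=0$ one has $\partial V/\partial u_i=\frac32\epsilon_3(x\cdot u)x_i\neq0$. Hence $\mathcal D$ is well defined, the left-hand side of Eq.~\eqref{eq:DV} is zero, and
\begin{equation}
\boxed{\;\sum_{\rm cyc}\left[\frac{u_1}{x_1}\,(x_2^2-x_3^2)+\frac{x_1}{u_1}\,(u_2^2-u_3^2)\right]=0\;}
\label{eq:C}
\end{equation}
This identity contains no coupling, and no coupling was assumed to be small. It is unchanged by singlet fields that couple to $\rho_x$ and $\rho_u$, such as the Higgs.

To solve it, we introduce $z_j=x_j^2/x_1^2$ and $r_j=u_jx_1/(u_1x_j)$ for $j=2,3$. After multiplication by $r_2r_3/(x_1u_1)$, Eq.~\eqref{eq:C} becomes
\begin{equation}
\Phi\equiv(r_2-r_3)(1-r_2r_3)+z_2r_2(1-r_3)(r_3-r_2^2)-z_3r_3(1-r_2)(r_2-r_3^2)=0\,.
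\label{eq:Phi}
\end{equation}
The TBM vacuum is $r_j=0$, $z_j=1$. In the region $|r_j|\leqslant1/8$, $0<z_j\leqslant5/2$ we have
\begin{align}
\frac{\partial\Phi}{\partial r_3}&=-1+2r_2r_3-r_2^2+z_2r_2(1-2r_3+r_2^2)-z_3(1-r_2)(r_2-3r_3^2)\nonumber\\
&\leqslant-1+\frac1{64}+\frac52\cdot\frac18\cdot\frac{81}{64}+\frac52\cdot\frac98\cdot\frac{11}{64}<0\,.
\end{align}
There is therefore at most one solution $r_3$ in this region for given $(r_2,z_2,z_3)$, and it depends analytically on them. We call this three-dimensional family the TBM branch.

For $\epsilon_3=0$, the global minimum can be found explicitly. Completing the square gives
\begin{equation}
V=V_0+\frac{f_2-f_3}{4}\left|X+\frac{\epsilon_2Y}{f_2-f_3}\right|^2-\frac{\hat g}{4}|Y|^2\,,\qquad \hat g=g_3-g_2+\frac{|\epsilon_2|^2}{f_2-f_3}>0\,.
\end{equation}
Now $|Y|\leqslant\rho_u$, with equality only if $u$ lies along a coordinate axis, so $V\geqslant V_0-\hat g\rho_u^2/4$. Suppose that this quadratic function of $(\rho_x,\rho_u)$ is strictly convex and has its minimum at positive values $(v_\varphi^2,v_\phi^2)$. The bound is then saturated by
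\begin{equation}
u=(v_\phi,0,0)\,,\qquad x_j^2=\frac{v_\varphi^2}{3}\left[1+2\,{\rm Re}(\omega^{j-1}\zeta)\right],\qquad \zeta=-\frac{\epsilon_2\,v_\phi^2}{(f_2-f_3)\,v_\varphi^2}\,,
\label{eq:vac0}
\end{equation}
provided that all three $x_j^2$ are positive, which is guaranteed for $|\zeta|<1/2$. This is the slice $r_2=r_3=0$ of the TBM branch.

The minimum in Eq.~\eqref{eq:vac0} is non-degenerate, and it is unique up to $A_4$ and the overall signs of $x$ and $u$. These remain symmetries for $\epsilon_3\neq0$. By the implicit function theorem, it therefore continues to a global minimum on the TBM branch for small $\epsilon_3$. The ratios $r_j$ are linear in $\epsilon_3$ at leading order, so the three couplings ${\rm Re}\,\epsilon_2$, ${\rm Im}\,\epsilon_2$ and $\epsilon_3$ fill an open part of the branch. Hence the directions of the VEVs obey no further coupling-independent relation there.

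\section{Flavour models}\label{sec:3}

Both models of Ref.~\cite{PZ} contain triplets $\ell_L$ and $N$, a singlet flavon $\eta$, and the Yukawa terms
\begin{align}
-\mathcal L={}&\frac{H}{\Lambda}\left[y_e(\overline{\ell_L}\varphi)_{\mathbf 1}e_R+y_\mu(\overline{\ell_L}\varphi)_{\mathbf 1''}\mu_R+y_\tau(\overline{\ell_L}\varphi)_{\mathbf 1'}\tau_R\right]+y_D(\overline{\ell_L}N)_{\mathbf 1}\tilde H\nonumber\\
&+\frac{y_1}{2}\big((\overline{N^c}N)_{\mathbf 3_S}\phi\big)_{\mathbf 1}+\frac{y_2}{2}(\overline{N^c}N)_{\mathbf 1}\,\eta+{\rm h.c.}
\end{align}
The Dirac neutrino mass matrix is proportional to the identity, and
\begin{equation}
M_l\propto\begin{pmatrix}y_ex_1&y_\mu x_1&y_\tau x_1\\ y_ex_2&\omega y_\mu x_2&\omega^2y_\tau x_2\\ y_ex_3&\omega^2y_\mu x_3&\omega y_\tau x_3\end{pmatrix},\qquad
M_N=y_2v_\eta+\frac{\sqrt3}{2}y_1\Sigma\,,\qquad
\Sigma=\begin{pmatrix}0&u_3&u_2\\u_3&0&u_1\\u_2&u_1&0\end{pmatrix}.
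\end{equation}
For real $u$, the light neutrino eigenvectors are the real orthonormal eigenvectors $\nu_i$ of $\Sigma$, whatever the phases of $y_1$ and $y_2$. We label them by continuity from $u\propto(1,0,0)$, where they are
\begin{equation}
n_1=\tfrac1{\sqrt2}(0,1,1)\,,\qquad n_2=(1,0,0)\,,\qquad n_3=\tfrac1{\sqrt2}(0,1,-1)\,.
\end{equation}

For $|y_e|\ll|y_\mu|\ll|y_\tau|$, the heaviest eigenvector of $M_lM_l^\dagger$ is the third column of $M_l$, and the lightest is orthogonal to the second and third columns. Since $1+\omega+\omega^2=0$, the mixing matrix is given, up to Majorana phases, by
\begin{equation}
U_{ei}=e\cdot\nu_i\,,\quad U_{\tau i}=t\cdot\nu_i\,,\qquad
e\propto\left(\frac1{x_1},\frac1{x_2},\frac1{x_3}\right),\quad t\propto(x_1^*,\,\omega x_2^*,\,\omega^2x_3^*)\,.
\label{eq:rows}
\end{equation}
Here $e$ and $t$ have unit norm, and the dot product involves no conjugation. Eq.~\eqref{eq:rows} holds for real or complex $x$ and needs no expansion in the vacuum shift. Its corrections are of order $m_\mu^2/m_\tau^2$ and $m_e^2/m_\mu^2$. Below, ``exact'' refers to this hierarchical limit at tree level.

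\subsection{Model I}

For real $x$, the electron row is real. It is convenient to use
\begin{equation}
P=\cos2\theta_{23}\,,\qquad Q=\sin2\theta_{23}\cos\delta\,.
\end{equation}
We multiply the third column of the standard parametrisation by $e^{i\delta}$, which makes its electron row real as well. In the mass basis, $e=(c_{12}c_{13},s_{12}c_{13},s_{13})$ and $\nu_3\times e=c_{13}(-s_{12},c_{12},0)$. Up to a common phase, $t\cdot\nu_3=c_{13}c_{23}e^{i\delta}$ and $t\cdot(\nu_3\times e)=-c_{13}s_{23}$. Therefore
\begin{gather}
s_{13}=e\cdot\nu_3\,,\qquad s_{12}c_{13}=e\cdot\nu_2\,,\nonumber\\
P=\frac{2|t\cdot\nu_3|^2}{c_{13}^2}-1\,,\qquad Q=-\frac{2}{c_{13}^2}\,{\rm Re}\left\{[t\cdot(\nu_3\times e)]^*\,(t\cdot\nu_3)\right\}.
\label{eq:obs}
\end{gather}
We take $(n_1,n_2,n_3)$ and $(\nu_1,\nu_2,\nu_3)$ as positively oriented. We also allow either sign of $s_{13}$, since $(s_{13},\delta)$ and $(-s_{13},\delta+180^\circ)$ are equivalent.\footnote{The muon mass is easily restored. For $y_e\to0$, $M_lM_l^\dagger$ acts in the plane orthogonal to $e$. Its real part, normalised to unit trace, is independent of $y_\mu$. The traceless part of this matrix is $(m_\tau^2-m_\mu^2)/(m_\tau^2+m_\mu^2)$ times that of the real part of the $\tau$ projector. Thus $P$ and $Q$ are both multiplied by $(m_\tau^2+m_\mu^2)/(m_\tau^2-m_\mu^2)\approx1.007$, which moves $\delta$ by about $0.1^\circ$.}

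Eqs.~\eqref{eq:Phi}, \eqref{eq:rows} and \eqref{eq:obs} express four observables as algebraic functions of the three numbers $(r_2,z_2,z_3)$. They are the exact sum rule of Model I in parametric form. Appendix~\ref{sec:A} shows that the three mixing angles are local coordinates on the TBM branch, so they fix $\cos\delta$. The sign of $\sin\delta$ is not fixed, because exchanging the indices $2$ and $3$ in both VEVs reverses it.

To make the rule explicit, let $(a,b,c)$ be the components of $e$ along $(n_1,n_2,n_3)$. Then $x\propto\big(a^2-c^2,\sqrt2b(a-c),\sqrt2b(a+c)\big)$, and the components of $t$ in the basis $n_i$ are
\begin{equation}
t=\frac1{\sqrt{\mathcal N}}\left(-b(a+i\sqrt3c),\;a^2-c^2,\;b(c+i\sqrt3a)\right),\qquad \mathcal N=(a^2-c^2)^2+4b^2(a^2+c^2)\,.
\label{eq:t}
\end{equation}

\paragraph{Aligned neutrino flavon.} For the vacuum in Eq.~\eqref{eq:vac0} we have $\nu_i=n_i$, so that
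\begin{equation}
a=c_{12}c_{13}\,,\qquad b=s_{12}c_{13}\,,\qquad c=s_{13}\,.
\end{equation}
Inserting Eq.~\eqref{eq:t} in Eq.~\eqref{eq:obs} gives $P=P_0$ and $Q=Q_0$, with
\begin{equation}
\boxed{\;P_0=\frac{2s_{12}^2\,(3a^2+c^2)}{\mathcal N}-1\,,\qquad Q_0=-\frac{\sin2\theta_{12}\;s_{13}\,(a^2+4b^2-c^2)}{\mathcal N}\;}
\label{eq:closed}
\end{equation}
These are exact predictions for $\theta_{23}$ and $\cos\delta$ in terms of $\theta_{12}$ and $\theta_{13}$. To linear order in $1-3s_{12}^2$ and $s_{13}^2$, the first reads
\begin{equation}
3s_{12}^2+4s_{23}^2=3-3s_{13}^2\,.
\end{equation}
The new term is comparable to $1-3s_{12}^2$ itself. With $\theta_{12}$ and $\theta_{13}$ from Eq.~\eqref{eq:data}, Eq.~\eqref{eq:closed} gives
\begin{equation}
s_{23}^2=0.505\,,\qquad \delta=258.5^\circ\ \ \text{or}\ \ 101.5^\circ\,,
\end{equation}
whereas Eq.~\eqref{eq:old} gives $s_{23}^2=0.521$. Over the $3\sigma$ range of $\theta_{12}$, the exact prediction is $0.492<s_{23}^2<0.518$, and the first-order one is $0.509<s_{23}^2<0.533$. The selection of the second octant is thus an artefact of the truncation. The best-fit point has $|\zeta|\approx0.20$, so it is realised by a global minimum.

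\paragraph{General couplings.} For $\epsilon_3\neq0$, $\theta_{23}$ is free. Define, as functions of $\theta_{12}$ and $P$,
\begin{gather}
T=\sqrt{\frac{1+P}{2-4P}}\,,\qquad p=\frac12\tan\big[2(\arctan T-\theta_{12})\big]\,,\qquad
K=\frac{p}{2-p^2}\;\frac{2T+p(1-4T^2)}{2T(1-p^2)+p}\,,\nonumber\\
F(P)=2\,\frac{T+PK(2+Tp)}{1+K(p-2T)}\,.
\label{eq:F}
\end{gather}
We show in appendix~\ref{sec:A} that, near the TBM point, the exact rule takes the form
\begin{equation}
\boxed{\;\sin2\theta_{23}\cos\delta=Q_0\,\frac{F(\cos2\theta_{23})}{F(P_0)}\,\Big[1+\mathcal O\big(s_{13}^2\,(\cos2\theta_{23}-P_0)\big)\Big]\;}
\label{eq:main}
\end{equation}
Here $P_0$ and $Q_0$ are the functions of $\theta_{12}$ and $\theta_{13}$ in Eq.~\eqref{eq:closed}. The remainder, too, depends only on the mixing angles. To linear order in $\cos2\theta_{23}$, $1-3s_{12}^2$ and $s_{13}^2$ inside the bracket,
\begin{equation}
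\sin2\theta_{23}\cos\delta=-\sqrt2\,s_{13}\left[1+2\cos2\theta_{23}+\frac{1-3s_{12}^2}{4}-\frac52s_{13}^2+\cdots\right].
\label{eq:series}
\end{equation}
The leading term confirms the coefficient $\sqrt2$ in Eq.~\eqref{eq:old}. The next term shows that the deviation from maximal CP violation is larger in the first octant than in the second.

Table~\ref{tab:1} tests the truncation in Eq.~\eqref{eq:main} at two points of the TBM branch with realistic mixing angles. We chose $x$ and $u_2$, solved Eq.~\eqref{eq:Phi} for $u_3$, and evaluated Eq.~\eqref{eq:obs}. The errors of Eq.~\eqref{eq:main} are below $0.15^\circ$, compared with $1.3^\circ$ and $2.6^\circ$ for Eq.~\eqref{eq:old}. Predictions for the current data are listed in Table~\ref{tab:2}.

\begin{table}[h]
\centering\small
\begin{tabular}{cccccccc}
\hline\hline
$(x_2,x_3)$&$(u_2,u_3)$&$s_{12}^2$&$s_{13}^2$&$s_{23}^2$&exact&Eq.~\eqref{eq:main}&Eq.~\eqref{eq:old}\\\hline
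$(0.875,1.3)$&$(0.03,0.043286)$&0.3062&0.02246&0.4691&$256.51^\circ$&$256.45^\circ$&$257.81^\circ$\\
$(0.68,0.95)$&$(-0.045,-0.065050)$&0.3061&0.02261&0.5639&$260.35^\circ$&$260.48^\circ$&$257.77^\circ$\\
\hline\hline
\end{tabular}
\caption{Two solutions of Eq.~\eqref{eq:C}, normalised to $x_1=u_1=1$. The last three columns give $\delta$.}
\label{tab:1}
\end{table}

The Majorana phases are also constrained. Let $\lambda_i$ be the eigenvalues of $\Sigma$, and let $\tilde m_i$ be the complex neutrino masses in the convention where the electron row is real. Since $1/\tilde m_i$ is an affine function of $\lambda_i$,
\begin{equation}
\frac{\lambda_2-\lambda_3}{\tilde m_1}+\frac{\lambda_3-\lambda_1}{\tilde m_2}+\frac{\lambda_1-\lambda_2}{\tilde m_3}=0\,.
\end{equation}
On the TBM branch, the ratios of the $\lambda_i$ are fixed by the mixing angles. The masses and angles therefore determine both relative phases of the $\tilde m_i$, up to a common sign. At the TBM point, $\lambda\propto(1,0,-1)$ and one recovers the known inverse-mass sum rule \cite{AF,BR}.

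\subsection{Model II}

We now let the flavons be complex and assume that $u\propto(1,0,0)$. This is Case B of Ref.~\cite{PZ}, obtained there approximately for $v_\phi\gg v_\varphi$. It holds exactly when the cross couplings between triplet contractions vanish. In that case the potential is invariant under $S$ acting on $\phi$ alone, an accidental symmetry of the kind discussed in Ref.~\cite{HS}. As $\epsilon_2$ is turned on, the minimum remains $S$-invariant for as long as it is non-degenerate, apart from the overall phases of the flavons.

We make no assumption about $x$, other than $x_1x_2x_3\neq0$. For $\alpha=e,\tau$, define
\begin{equation}
A_\alpha=\frac{|U_{\alpha1}|^2-|U_{\alpha3}|^2}{|U_{\alpha1}|^2+|U_{\alpha3}|^2}\,,\qquad B_\alpha=\frac{|U_{\alpha2}|^2}{1-|U_{\alpha2}|^2}\,.
\end{equation}
Let $\psi=\arg(x_2/x_3)$ and $R=2|x_2x_3|/(|x_2|^2+|x_3|^2)$. With $\nu_i=n_i$, Eq.~\eqref{eq:rows} gives
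\begin{align}
A_e&=R\cos\psi\,,& B_e&=\frac{|x_2x_3|^2}{|x_1|^2(|x_2|^2+|x_3|^2)}\,,\nonumber\\
A_\tau&=R\cos(\psi+120^\circ)\,,& B_\tau&=\frac{|x_1|^2}{|x_2|^2+|x_3|^2}\,.
\end{align}
Thus $A_e^2+A_eA_\tau+A_\tau^2=3R^2/4$ and $B_eB_\tau=R^2/4$. All dependence on the VEV can be eliminated:
\begin{equation}
\boxed{\;A_e^2+A_eA_\tau+A_\tau^2=3B_eB_\tau\;}
\label{eq:II}
\end{equation}
This relation holds for any potential that leaves $\langle\phi\rangle$ aligned.

To solve it for $\delta$, put $w=1-|U_{\tau2}|^2$ and $k=c_{13}^2c_{23}^2$. Then $A_\tau=1-2k/w$ and $B_\tau=1/w-1$, and Eq.~\eqref{eq:II} becomes
\begin{equation}
(1+A_e+A_e^2+3B_e)\,w^2-\big[2k(2+A_e)+3B_e\big]\,w+4k^2=0\,.
\end{equation}
The coefficients depend only on the mixing angles. In the standard parametrisation,
\begin{equation}
\cos\delta=\frac{1-w-c_{12}^2s_{23}^2-s_{12}^2c_{23}^2s_{13}^2}{s_{12}c_{12}s_{13}\sin2\theta_{23}}\,.
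\end{equation}
At the TBM point the roots are $w=2/3$ and $w=1/3$. For the angles in Table~\ref{tab:2}, only the larger root gives $|\cos\delta|\leqslant1$.

To first order in the deviations from TBM mixing, Eq.~\eqref{eq:II} reduces to
\begin{equation}
\sqrt2\,s_{13}\cos\delta\approx3-\sqrt3\,s_{12}-2\sqrt2\,s_{23}\,.
\label{eq:IIfirst}
\end{equation}
This relation is not stated in Ref.~\cite{PZ}, but it follows from the general first-order expressions given there. It is a poor approximation, because terms of order $s_{13}^2$ on the right-hand side shift $\cos\delta$ by an amount of order $s_{13}$. At the best-fit angles it gives $\cos\delta=+0.30$, while the exact value is $-0.05$.

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\hline\hline
$s_{23}^2$&0.4439&0.4703&0.4908&0.5383&0.5735\\\hline
Model I, Eq.~\eqref{eq:main}&$254.7^\circ$&$256.6^\circ$&$257.8^\circ$&$259.8^\circ$&$260.8^\circ$\\
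Model I, first order, Eq.~\eqref{eq:old}&$257.9^\circ$&$257.9^\circ$&$257.9^\circ$&$257.9^\circ$&$257.9^\circ$\\\hline
Model II, Eq.~\eqref{eq:II}&$312^\circ$&$282^\circ$&$267^\circ$&$240^\circ$&$223^\circ$\\
Model II, first order, Eq.~\eqref{eq:IIfirst}&$319^\circ$&$300^\circ$&$287^\circ$&$261^\circ$&$242^\circ$\\
\hline\hline
\end{tabular}
\caption{The Dirac phase for $\theta_{12}$ and $\theta_{13}$ as in Eq.~\eqref{eq:data}. The columns are the best-fit value of $s_{23}^2$ and the ends of its $1\sigma$ and $3\sigma$ ranges \cite{fit}. The value $360^\circ-\delta$ is also a solution. All entries follow by substitution in the formulae indicated.}
\label{tab:2}
\end{table}

\section{Conclusion and discussion}\label{sec:4}

The predictions of flavon cross couplings do not rely on those couplings being small. For two real $A_4$ triplets, only one term of the potential breaks a common rotation of the $\mathbf 1'$ bilinears. The vacuum therefore obeys Eq.~\eqref{eq:C}, and $\cos\delta$ is a function of the three mixing angles alone. For an aligned neutrino flavon, the sum rules have the closed forms in Eqs.~\eqref{eq:closed} and \eqref{eq:II}.

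The higher orders change how the models are tested. Aligned Model I predicts an almost maximal $\theta_{23}$, in either octant. General Model I confines $\delta$ to a narrow band, which lies inside the present $2\sigma$ interval and outside the $1\sigma$ interval. In aligned Model II, $\delta$ varies by about $90^\circ$ across the allowed range of $\theta_{23}$. A measurement of $\delta$ near $225^\circ$ would exclude the TBM branch of Model I, and would require $s_{23}^2\approx0.57$ in aligned Model II.

These results have three limitations. First, Eq.~\eqref{eq:C} holds on every branch with $\epsilon_3(x\cdot u)\neq0$, but we have derived the phenomenology only on the TBM branch. The order of the remainder in Eq.~\eqref{eq:main} is proved, while its size is only checked at two points. Second, loop corrections and higher-dimensional operators are neglected. Third, as in Ref.~\cite{PZ}, the potential is taken to be even in each triplet. The charges assigned there also permit $\eta\,\phi_1\phi_2\phi_3$ and $\eta\,(\phi_1\varphi_2\varphi_3+{\rm cyc.})$, which would modify Eq.~\eqref{eq:C}. Their absence is an assumption of the model. Eqs.~\eqref{eq:closed} and \eqref{eq:II} need only the alignment of $\langle\phi\rangle$, which the first of these terms preserves as long as the aligned vacuum stays stable.

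\appendix
\section{The explicit form of the sum rule}\label{sec:A}

We parametrise the vacuum by $r_{2,3}=r(1\mp g)$ and $z_{2,3}=z(1\mp h)$. The ratio $\Phi/r$ is a polynomial that is odd under $(g,h)\to(-g,-h)$, and
\begin{equation}
\frac{\Phi}{r}=-2(1-r)\left[(1+r-2zr^2)\,g+zr(1-r)\,h\right]+\text{terms of degree at least 3 in }(g,h)\,.
\end{equation}
Near $(r,z,h)=(0,1,0)$, the implicit function theorem gives a unique analytic solution, odd in $h$:
\begin{equation}
g=-\frac{zr(1-r)}{1+r-2zr^2}\,h+\mathcal O(h^3)\,.
\label{eq:g}
\end{equation}
This is the TBM branch, including its slice $r=0$. All observables are analytic in $(r,z,h)$ near this point. Reversing $h$ exchanges the indices $2$ and $3$ of both VEVs, which sends $n_3\to-n_3$ and $t\to t^*$. By Eq.~\eqref{eq:obs}, $\theta_{12}$ and $P$ are then even in $h$, while $s_{13}$ and $Q$ are odd.

We now work to first order in $h$, keeping the full dependence on $r$ and $z$. Put $T=b/a$. From $x_{2,3}/x_1=\sqrt2b/(a\pm c)$ we have $z=2T^2$ and $h=2c/a$, and $a^2+b^2=1$ to this order. In the basis $n_i$,
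\begin{equation}
\Sigma=u_1\begin{pmatrix}1&p&0\\p&0&q\\0&q&-1\end{pmatrix},\qquad p=\frac{u_2+u_3}{\sqrt2\,u_1}=2rT\,,\qquad q=\frac{u_3-u_2}{\sqrt2\,u_1}=p\left(g+\frac h2\right).
\end{equation}
Eq.~\eqref{eq:g} turns the last expression into $q=(2-p^2)Kc/a$, with $K$ as in Eq.~\eqref{eq:F}.

The upper $2\times2$ block of $\Sigma$ is diagonalised by a rotation through an angle $\xi$ with $\tan2\xi=2p$. Hence $\theta_{12}=\arctan T-\xi$, which is the expression for $p$ in Eq.~\eqref{eq:F}. The third eigenvector is
\begin{equation}
\nu_3=\left(\frac{pq}{2-p^2},\,-\frac{2q}{2-p^2},\,1\right)=\left(pK\frac ca,\,-2K\frac ca,\,1\right).
\end{equation}
It gives
\begin{equation}
s_{13}=c\,[1+K(p-2T)]\,,\qquad \nu_3\times e=(-b,\,a,\,-\sigma)\,,\qquad \sigma=-cK(2+Tp)\,.
\end{equation}
From Eq.~\eqref{eq:t}, with $\mathcal N=a^2(1+3b^2)$,
\begin{equation}
\sqrt{\mathcal N}\;t\cdot\nu_3=bc+a\sigma+i\sqrt3\,ab\,,\qquad \sqrt{\mathcal N}\;t\cdot(\nu_3\times e)=a+i\sqrt3\,b\,(bc-a\sigma)\,.
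\end{equation}
Substitution in Eq.~\eqref{eq:obs} yields
\begin{equation}
P=\frac{3b^2-1}{3b^2+1}=\frac{2T^2-1}{4T^2+1}\,,\qquad Q=-2(Tc-P\sigma)=-s_{13}F(P)\,.
\end{equation}
The first equation is equivalent to the expression for $T$ in Eq.~\eqref{eq:F}.

At the TBM point, the Jacobian of $(z,r,h)\mapsto(P,\theta_{12},s_{13})$ is triangular with nonzero diagonal entries. The mixing angles are therefore local coordinates on the branch. Since $Q$ is odd in $s_{13}$, the ratio
\begin{equation}
G(\theta_{12},P,s_{13}^2)=-\frac{Q}{s_{13}F(P)}
\end{equation}
is analytic, and we have just shown that $G=1$ at $s_{13}=0$. On the slice $r=0$, Eq.~\eqref{eq:closed} gives $P=P_0$ and $Q=Q_0$ exactly. Consequently
\begin{equation}
Q=Q_0\,\frac{F(P)}{F(P_0)}\;\frac{G(\theta_{12},P,s_{13}^2)}{G(\theta_{12},P_0,s_{13}^2)}\,.
\end{equation}
The last factor is analytic, and it equals one both at $s_{13}^2=0$ and at $P=P_0$. Its difference from one is therefore divisible by $s_{13}^2(P-P_0)$. This proves Eq.~\eqref{eq:main}.

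Finally, near the TBM point,
\begin{equation}
T\approx\frac{1+\frac32P}{\sqrt2}\,,\qquad p\approx\frac{P+\frac12(1-3s_{12}^2)}{\sqrt2}\,,\qquad F\approx2T(1+pT)\,.
\end{equation}
These give the first three terms of Eq.~\eqref{eq:series}. At $s_{12}^2=1/3$, Eq.~\eqref{eq:closed} gives $P_0\approx\frac32s_{13}^2$ and $Q_0\approx-\sqrt2s_{13}(1+\frac12s_{13}^2)$. The remaining coefficient is then $\frac12-2\cdot\frac32=-\frac52$.

\end{document}
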